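\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{remark}
\newtheorem*{remark}{\bf Remark}
\newtheorem{pbm}{\bf Problem}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}

\def\C{{\mathbb C}}
\def\D{{\mathbb D}}
\def\B{{\mathbb B}}
\def\Z{{\mathbb Z}}
\def\bP{{\mathbb P}}
\def\cM{\mathcal{M}}
\def\cP{\mathcal{P}}
\def\om{\omega}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\PSH}{PSH}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lct}{lct}

\begin{document}

\title{The sharp H\"older exponent for push-forwards of Monge-Amp\`ere measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

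\begin{abstract}
Let $f\colon X\dashrightarrow Y$ be a dominant meromorphic map of compact K\"ahler manifolds. We find the optimal H\"older exponent of the potential of $f_*\mu$, when $\mu$ is dominated by the Monge-Amp\`ere measure of an $\alpha$-H\"older quasi-psh function. It equals $\alpha/(\kappa(f)\dim Y)$, where $\kappa(f)$ is a rational number measuring the ramification of $f$. This sharpens a theorem of Di Nezza and Favre.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(X,\om_X)$ and $(Y,\om_Y)$ be connected compact K\"ahler manifolds of volume one and of dimensions $n\ge m\ge1$. For a bounded $\om_X$-psh function $\varphi$ we write $\om_\varphi=\om_X+dd^c\varphi$ and $\MA(\varphi)=\om_\varphi^n$, and we use the same notation on $Y$. A probability measure of the form $\MA(\varphi)$ determines $\varphi$ up to a constant, and we call $\varphi$ its \emph{potential}. H\"older exponents always lie in $(0,1]$.

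Fix a dominant meromorphic map $f\colon X\dashrightarrow Y$. A Monge-Amp\`ere measure gives no mass to the indeterminacy set, so it has a well-defined image under $f$. Di Nezza and Favre \cite[Theorem 1]{DF} proved that if $\mu$ has an $\alpha$-H\"older potential, then $f_*\mu$ has a H\"older potential. Their exponent is $C\alpha^{n}$, where $C$ depends on the integrability of the density of the image of a volume form. This leaves the following question.

\begin{pbm}\label{pbm}
What is the best H\"older exponent for the potential of $f_*\mu$, in terms of $f$ and $\alpha$?
\end{pbm}

We work with the set $\cM_\alpha(X)$ of probability measures $\mu$ such that $\mu\le C\MA(\varphi)$ for some $C>0$ and some $\alpha$-H\"older $\varphi\in\PSH(X,\om_X)$. It contains the measures with an $\alpha$-H\"older potential, and it does not depend on $\om_X$. Its elements have H\"older potentials \cite{DDGHKZ,DN}, so the theorem of \cite{DF} applies to them. We solve Problem~\ref{pbm} in this class for every $f$ and every $\alpha$.

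The answer involves the following invariant. If $G$ is a holomorphic map defined near $0\in\C^n$, let $o_k(G)$ be the least vanishing order along $\{z_1=0\}$ of the $k\times k$ minors of the matrix
$$(z_1\partial_1G,\ \partial_2G,\ \dots,\ \partial_nG),$$
and let $o_0(G)=0$. The differences $o_k-o_{k-1}$ are the orders of the elementary divisors of this matrix, so they are nonnegative and nondecreasing in $k$. A \emph{test germ} is a holomorphic germ $\sigma\colon(\C^n,0)\to X$ of generic rank $n$ such that $F=f\circ\sigma$ is holomorphic. We attach to it the integers
$$A(\sigma)=o_n(\sigma),\qquad B(\sigma)=o_m(F),\qquad \lambda(\sigma)=o_m(F)-o_{m-1}(F).$$
One has $A\ge1$ and $\lambda\le B\le m\lambda$. When $\sigma$ is a chart on a modification of $X$, the number $A(\sigma)$ is the log discrepancy of the divisor $\{z_1=0\}$. The \emph{ramification index} of $f$ is
$$\kappa(f)=\sup_\sigma\frac{\lambda(\sigma)}{A(\sigma)}.$$
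For a map between Riemann surfaces it is the largest local degree.

\begin{theorem}\label{thm1}
The supremum $\kappa(f)$ is attained, and it is a rational number $\ge1$. Let $\mu\in\cM_\alpha(X)$ and put
$$\gamma=\frac{\alpha}{m\,\kappa(f)}.$$
Then the potential $\psi$ of $f_*\mu$ is H\"older continuous with every exponent less than $\gamma$. More precisely, if $\gamma<1$ there are constants $C,N$ such that
$$|\psi(y)-\psi(y')|\le C\,d(y,y')^{\gamma}\,\bigl(1+|\log d(y,y')|\bigr)^N\qquad(y\ne y').$$
\end{theorem}

\begin{theorem}\label{thm2}
For every $f$ and every $\alpha$ there is $\mu\in\cM_\alpha(X)$ such that the potential of $f_*\mu$ is not H\"older continuous with any exponent greater than $\alpha/(m\kappa(f))$.
\end{theorem}

The logarithmic factor cannot be removed in general, as the remark at the end of the paper shows. We have not tried to optimize $N$.

If $\mu$ is required to be \emph{equal} to $\MA(\varphi)$, then Theorem~\ref{thm2} does not hold for every $f$: the identity map of $(X,\om_X)$ preserves the exponent. In this smaller class we prove the following.

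\begin{theorem}\label{thm3}
Let $\sigma$ be a test germ with $B(\sigma)>0$. For every $\alpha$ there is an $\alpha$-H\"older $\varphi\in\PSH(X,\om_X)$ such that the potential of $f_*\MA(\varphi)$ is not H\"older continuous with any exponent greater than $\alpha A(\sigma)/B(\sigma)$.
\end{theorem}

The best exponent in the smaller class therefore lies between $\alpha/(m\kappa(f))$ and $\alpha/\kappa(f)$. It equals the former whenever some germ computing $\kappa(f)$ satisfies $B=m\lambda$. We do not determine it for all $f$.

The index $\kappa(f)$ can be computed on finitely many charts, which gives explicit exponents.

\begin{corollary}\label{cor}
The ramification index takes the following values.
\begin{itemize}
\item[(i)] If $f$ is holomorphic and is given by monomials in suitable local coordinates near each point, then $\kappa(f)$ is the largest exponent that occurs. In particular $\kappa(f)=1$ for submersions, semistable maps and blow-ups with smooth center.
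\item[(ii)] If $f$ is holomorphic and $m=1$, then $1/\kappa(f)=\min_{y\in Y}\lct(f^*y)$, the least log canonical threshold of a fiber.
\item[(iii)] If $f\colon(\bP^1)^n\dashrightarrow(\bP^1)^m$ is the monomial map of an integer matrix $(a_{ij})$ of rank $m$, then $\kappa(f)=\max|a_{ij}|$.
\end{itemize}
The exponent $\alpha/(m\kappa(f))$ remains optimal for measures having an $\alpha$-H\"older potential in case {\rm(ii)}, for the blow-up of a point, and in case {\rm(iii)} when all entries of some column have modulus $\kappa(f)$.
\end{corollary}

The proof in \cite{DF} combines an $L^1$ estimate of Dinh and Nguyen \cite{DN} with the $L^{1+\varepsilon}$ integrability of the image of a volume form. Both ingredients have since been refined. Glazer, Hendel and Sodin \cite{GHS} relate $\varepsilon$ to log canonical thresholds. Do and Pham \cite[Theorem 1.8]{DP} show that the best exponent in the local $L^1$ estimate is $\alpha/(n(2-\alpha)+\alpha)$. Used in the scheme of \cite{DF}, this exponent leads to a bound which is linear in $\alpha$, but which still loses a factor of order $n$ and is not optimal. For measures with $L^p$ density the optimal H\"older exponent has been found in \cite{Lp}.

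Our proof takes a different route. Its main step is Proposition~\ref{pro:key}, which bounds the Monge-Amp\`ere mass of an $\alpha$-H\"older function by the power $\alpha$ of a Jacobian, on a set of arbitrary shape. Several tools are borrowed. We regularize and integrate by parts as in \cite{DNS}, and we iterate over sublevel sets as in \cite{Ko}. We use the Kiselman transform as in \cite{DDGHKZ}, and Demailly's approximation by Bergman kernels \cite{De}. The covering of Section~\ref{sec:cells} rests on local monomialization \cite{Cu,BB} and is in the spirit of \cite{BN}. The theorem of \cite{DF} is used only to know that $\psi$ has some H\"older exponent.

\medskip

\noindent{\bf Notation}. We write $\B_r$ and $\D^d_r$ for the ball and the polydisc of radius $r$ centered at $0$, and $\D^d=\D^d_1$. We put $\om_0=dd^c|z|^2$, and $p$ denotes the projection onto the first coordinates. A \emph{chart} is a coordinate system whose image contains $\overline\B_4$. We fix finitely many charts on $X$ and on $Y$ whose unit balls cover them. The letters $C,c$ denote positive constants which may change from line to line, and $\asymp$ means comparable up to such constants. We refer to \cite{GZ} for the standard facts of pluripotential theory.

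\section{Monge-Amp\`ere mass and Jacobians}

We begin with two standard lemmas.

\begin{lemma}\label{lem:comp}
Let $(\Omega,\om)$ be a compact K\"ahler manifold of dimension $d$, or a bounded open subset of $\C^d$ with $\om=0$. Let $a,b,u$ be bounded continuous $\om$-psh functions with $\{b>a\}\Subset\Omega$. If $|u-a|\le\Lambda s$ with $\Lambda\ge1$ and $s>0$, then
$$\int_{\{b>a+s\}}(\om+dd^cu)^d\le(4\Lambda)^d\int_{\{b>a\}}(\om+dd^ca)^d.$$
\end{lemma}

\begin{proof}
Put $\epsilon=1/(4\Lambda)$ and $b'=(1-\epsilon)b+\epsilon u-s/4$. Then $\{b>a+s\}\subset\{b'>a\}\subset\{b>a\}$ and $(\om+dd^cb')^d\ge\epsilon^d(\om+dd^cu)^d$. Apply the comparison principle on $\{b'>a\}$.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $U$ be a continuous psh function on the ball $\B_3$ of a chart of a compact K\"ahler manifold $(Z,\om)$, with $0\le U\le1$. There is a continuous $v\in\PSH(Z,\om)$ with $|v|\le1$ and $\om_v\ge c\,dd^cU$ on $\B_1$, where $c$ depends only on the chart. If $\|U\|_{C^\beta}\le1$, one can take $\|v\|_{C^\beta}\le1$.
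\end{lemma}

\begin{proof}
Take $v=c\,\chi\max(U,|x|^2-2)$, where $\chi$ is a cut-off function supported in $\B_3$ and equal to $1$ on $\B_2$. The maximum equals $U$ on $\B_1$ and is smooth where $|x|^2>3$.
\end{proof}

Let $\cP_\alpha$ be the set of psh functions on $\C^n$ such that $|\varphi(x)-\varphi(x')|\le|x-x'|^\alpha$ for all $x,x'$. An $\alpha$-H\"older psh function on a ball agrees on any smaller ball with a multiple of an element of $\cP_\alpha$: take its maximum with $C\log|x|-C'$ for suitable $C,C'$.

\begin{lemma}\label{lem:CLN}
Let $\Theta$ be a K\"ahler form on an open set $\Omega\subset\C^n$ and let $g\colon\Omega\to\C^n$ be holomorphic. Let $0\le\chi\le1$ be smooth with compact support and $dd^c\chi\ge-\Theta$. Suppose that on $\supp\chi$ the $k$-th largest eigenvalue of $g^*\om_0$ with respect to $\Theta$ is at most $r_k^2$, with $r_k>0$. Then for $\varphi\in\cP_\alpha$,
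$$\int\chi^n\,(dd^c\varphi\circ g)^n\le C(n)\,(r_1\cdots r_n)^\alpha\int_{\supp\chi}\Theta^n.$$
\end{lemma}

\begin{proof}
Put $I_k=\sup_{\varphi\in\cP_\alpha}\int_{\supp\chi}\chi^k(dd^c\varphi\circ g)^k\wedge\Theta^{n-k}$. It suffices to prove $I_k\le Cr_k^\alpha I_{k-1}$.

Let $\varphi'\in\cP_\alpha$ be the convolution of $\varphi$ with a radial mollifier at scale $r_k$. Then $0\le\varphi'-\varphi\le r_k^\alpha$ and $dd^c\varphi'\le Cr_k^{\alpha-2}\om_0$. Put $\Phi=\varphi\circ g$ and $\Phi'=\varphi'\circ g$. We have $(dd^c\Phi)^k-(dd^c\Phi')^k=dd^c(\Phi-\Phi')\wedge T$, where $T$ is closed and $0\le T\le(dd^c(\Phi+\Phi'))^{k-1}$. Since $dd^c\chi^k\ge-k\chi^{k-1}\Theta$ and $\cP_\alpha$ is convex,
$$\int\chi^k\,dd^c(\Phi-\Phi')\wedge T\wedge\Theta^{n-k}=\int(\Phi'-\Phi)(-dd^c\chi^k)\wedge T\wedge\Theta^{n-k}\le k2^{k-1}r_k^\alpha I_{k-1}.$$

By the min-max principle, the $k$-th largest eigenvalue of $dd^c\Phi'$ with respect to $\Theta$ is at most $Cr_k^{\alpha-2}r_k^2$ on $\supp\chi$. Every product of $k$ distinct eigenvalues has a factor no larger than this one. Hence, pointwise on $\supp\chi$,
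$$(dd^c\Phi')^k\wedge\Theta^{n-k}\le Cr_k^\alpha\,(dd^c\Phi')^{k-1}\wedge\Theta^{n-k+1}.$$
Adding the two estimates gives the claim.
\end{proof}

In our application the eigenvalues vary from point to point, and only their product is under control. The next result handles this when the metric is a pull-back of the Fubini-Study metric. We say that $\phi$ is \emph{of Bergman type} if $e^\phi=\sum_j|S_j|^2$ is a locally uniformly convergent series, where the $S_j$ are holomorphic and have no common zero. A sum of such functions is of Bergman type, and so is $|z|^2$.

\begin{proposition}\label{pro:key}
Let $\Omega\subset\C^n$ be bounded and open, and let $g\colon\Omega\to\C^n$ be holomorphic. Let $a,b$ be bounded continuous psh functions with $\{b>a\}\Subset\Omega$, and let $\phi$ be strictly psh of Bergman type. Suppose that for some $\Lambda\ge2$ and $0\le Q\le\Lambda$,
$$|b-a|\le\Lambda,\qquad|\phi-Qa|\le\Lambda,\qquad e^{-\Lambda}dd^c\phi\le g^*\om_0\le e^\Lambda dd^c\phi.$$
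Suppose also that $(g^*\om_0)^n\le\eta^2(dd^c\phi)^n$ on $\{b>a\}$. Then for $\varphi\in\cP_\alpha$,
$$\int_{\{b>a+4\}}(dd^c\varphi\circ g)^n\le\Lambda^{C(n)}\,\eta^\alpha\int_{\{b>a\}}(dd^ca)^n.$$
\end{proposition}

\begin{proof}
The map $g$ is a local biholomorphism, so $x=g(z)$ gives local coordinates. For $1\le k\le n$, let $\ell_k$ be the logarithm of the $k$-th elementary symmetric function of the eigenvalues of $dd^c\phi$ with respect to $g^*\om_0$. View $S=(S_j)$ as a map to a Hilbert space. The Schur complement formula for Gram matrices gives
$$e^{\ell_k}=\|S\|^{-2k-2}\sum_{i_1<\dots<i_k}\|S\wedge\partial_{x_{i_1}}S\wedge\dots\wedge\partial_{x_{i_k}}S\|^2.$$
Hence $\ell_k+(k+1)\phi$ is psh.

After shrinking $\Omega$ slightly, choose smooth psh functions $\tilde a,\tilde b$ within $1/4$ of $a,b$. Put $\ell_0=\tilde b-\tilde a$ and $\phi^*=\tilde a+(n+1)\phi$. For $0\le k\le n$, the function $\ell_k+\phi^*$ is psh and $|\ell_k|\le\Lambda_1:=C\Lambda$. It follows that
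\begin{equation}\label{eq:dsh}
\pm dd^c\ell_k\le dd^c(\ell_k+2\phi^*),\qquad2\,d\ell_k\wedge d^c\ell_k\le dd^c\bigl((\ell_k+\Lambda_1)^2+4\Lambda_1\phi^*\bigr).
\end{equation}

Fix smooth functions $\zeta_0,\zeta\colon\mathbb R\to[0,1]$. We require that $\zeta_0=0$ on $(-\infty,2]$ and $\zeta_0=1$ on $[3,\infty)$, and that $\zeta$ is supported in $[-1,1]$ and equals $1$ on $[-\frac12,\frac12]$. For $j\in\Z^n$ put
$$\chi_j=\zeta_0(\ell_0)\prod_{k=1}^n\zeta(\ell_k-j_k).$$
At most $(C\Lambda)^n$ of these functions are nonzero. They have compact support in $\{b>a+1\}$, and the sets $\{\chi_j=1\}$ cover $\{b>a+4\}$. Put
$$u=C_1\sum_{k=0}^n\bigl(\ell_k+(\ell_k+\Lambda_1)^2+(4\Lambda_1+2)\phi^*\bigr).$$
By \eqref{eq:dsh}, if $C_1=C_1(n)$ is large, then $\Theta=dd^cu$ satisfies $\Theta\ge dd^c\phi$ and $dd^c\chi_j\ge-\Theta$.

Up to a bounded factor, $e^{-\ell_k}$ is the product of the $k$ smallest eigenvalues of $g^*\om_0$ with respect to $dd^c\phi$. So on $\supp\chi_j$ each eigenvalue is constant up to a bounded factor. Their maxima $r_1^2,\dots,r_n^2$ on this set therefore satisfy $r_1\cdots r_n\le C\eta$. Replacing $dd^c\phi$ by $\Theta$ only decreases the eigenvalues. We apply Lemma~\ref{lem:CLN} to each $\chi_j$ and sum, which gives
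$$\int_{\{b>a+4\}}(dd^c\varphi\circ g)^n\le C\Lambda^n\eta^\alpha\int_{\{b>a+1\}}(dd^cu)^n.$$
Finally $|u-Q'a|\le C\Lambda^2$ for some $1\le Q'\le C\Lambda^2$. We conclude by Lemma~\ref{lem:comp}, applied to $u/Q'$ with $s=1$.
\end{proof}

\section{A covering adapted to the map}\label{sec:cells}

A \emph{monomial chart} consists of a polydisc $V\subset\C^n$ centered at $0$, an integer $0\le l\le n$, and a holomorphic map $\sigma\colon V\to X$ such that $F=f\circ\sigma$ is holomorphic and the following holds. In the frame $z_1\partial_1,\dots,z_l\partial_l,\partial_{l+1},\dots,\partial_n$, the ideals of maximal minors of $d\sigma$ and of $dF$ are each generated by one monomial in $z_1,\dots,z_l$.

For $i\le l$, taking $z_i$ as first coordinate gives a test germ, with invariants $A_i,B_i,\lambda_i$. The two monomials are then $\prod z_i^{A_i}$ and $\prod z_i^{B_i}$, and the minors of size $m-1$ of $dF$ are divisible by $\prod z_i^{B_i-\lambda_i}$. A \emph{monomial atlas} is a finite family of monomial charts, with compact sets $V'\subset V$ whose images cover $X$.

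\begin{lemma}
A monomial atlas exists.
\end{lemma}

\begin{proof}
Choose a resolution $\pi_1\colon\Gamma\to X$, $\pi_2\colon\Gamma\to Y$ of the graph of $f$ such that the critical set of $\pi_1$ is a simple normal crossing divisor $D$. We apply the monomialization theorem of Belotto da Silva and Bierstone \cite[Theorem 1.6]{BB} to $\pi_2\colon(\Gamma,D)\to(Y,\emptyset)$. It provides finitely many compositions of local blow-ups $\sigma'\colon V\to\Gamma$ and $\pi'\colon W\to Y$, and maps $\Phi\colon V\to W$ with $\pi_2\circ\sigma'=\pi'\circ\Phi$, such that:
\begin{itemize}
\item the images of suitable compact subsets of the $V$'s cover $\Gamma$;
\item $V$ and $W$ carry simple normal crossing divisors $D_V$ and $D_W$ which include the exceptional divisors, and $D_V$ contains the preimage of $D$;
\item near each point there are coordinates $(u,v,w)$ on $V$ and $(x,y,z)$ on $W$, with $D_V=\{\prod u_i=0\}$ and $D_W=\{\prod x_j\prod y_k=0\}$, in which $\Phi$ reads
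$$x_j=u^{a_j},\qquad y_k=u^{b_k}(\xi_k+v_k),\qquad z_{k'}=v_{k'}.$$
Here the $a_j$ are linearly independent, $\xi_k\ne0$, and the indices $k$ and $k'$ range over disjoint sets.
\end{itemize}
In these coordinates $\Phi^*(\bigwedge d\log x_j\wedge\bigwedge d\log y_k\wedge\bigwedge dz_{k'})$ is a nowhere vanishing logarithmic $m$-form. The pull-back by $\pi'\circ\Phi$ of a local holomorphic volume form of $Y$ is the product of this form with a holomorphic function vanishing only on $D_V$. Such a function is a monomial in $u$ times a unit. The Jacobian of $\sigma=\pi_1\circ\sigma'$ also vanishes only on $D_V$. So $\sigma$ is a monomial chart near each point, and we conclude by compactness.
\end{proof}

We now fix any monomial atlas, and we let $\kappa$ be the maximum of $1$ and of all the ratios $\lambda_i/A_i$ occurring in it. At a point where $f$ is a submersion there is a test germ with $A=\lambda=1$. Hence $\kappa$ is the ratio $\lambda/A$ of some test germ, and $\kappa\le\kappa(f)$. We shall see in Section~\ref{sec:sharp} that $\kappa=\kappa(f)$.

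\begin{proposition}\label{pro:cells}
Let $\mu\in\cM_\alpha(X)$ and $N\ge1$. There is $C$ with the following property. For every $L\ge2$ there are at most $L^C$ pairs of holomorphic maps $g\colon\D^n\to X$ and $h\colon\D^m\to Y$, with values in unit balls of the fixed charts, such that $f\circ g=h\circ p$ and:
\begin{itemize}
\item[(i)] $|\Jac g|\ge e^{-CL}$ and $|\Jac h|\ge e^{-CL}$;
\item[(ii)] $|\Jac g|\le C(\rho\circ p)^{1/\kappa}$, where $\rho$ is the smallest singular value of $dh$;
\item[(iii)] the sets $g(\D^n_{1/8})$ cover $X$ up to a set of $\mu$-measure at most $Ce^{-NL}$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\sigma$ be a chart of the atlas, and write $\mu\le C\MA(\varphi)$ with $\varphi$ $\alpha$-H\"older. The current $\sigma^*\om_\varphi$ has $\alpha$-H\"older local potentials. We apply Lemma~\ref{lem:CLN} locally, with $g=\mathrm{id}$, with $\Theta=C(\om_0+r^{-2}dd^c|z_i|^2)$, and with $\chi$ the product of a fixed cut-off function and a cut-off function of $z_i/r$. It shows that $(\sigma^*\om_\varphi)^n$ has mass $O(r^\alpha)$ on $V'\cap\{|z_i|<r\}$. The map $\sigma$ is a local biholomorphism off $\{z_1\cdots z_l=0\}$, and the image of this divisor is pluripolar. So it suffices to cover the image of
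$$V''=V'\cap\{|z_i|\ge e^{-NL/\alpha}\text{ for all }i\le l\}.$$

For $z^0\in V''$ and $\zeta\in\D^n$ put
$$\tau(\zeta)=(z^0_1e^{c\zeta_1},\dots,z^0_le^{c\zeta_l},\,z^0_{l+1}+c\zeta_{l+1},\dots,z^0_n+c\zeta_n).$$
If $c$ is small, $\sigma\circ\tau$ and $G=F\circ\tau$ take values in unit balls of charts. Uniformly in $z^0$, we have on $\D^n$
\begin{equation}\label{eq:minors}
|\Jac(\sigma\circ\tau)|\asymp\prod|z^0_i|^{A_i},\quad\|\Lambda^mdG\|\asymp\prod|z^0_i|^{B_i},\quad\|\Lambda^{m-1}dG\|\le C\prod|z^0_i|^{B_i-\lambda_i}.
\end{equation}
Reorder the variables as $\zeta=(\zeta',\zeta'')\in\C^m\times\C^{n-m}$ so that $\det\partial_{\zeta'}G$ is the largest maximal minor at $0$. By the Cauchy estimates it is comparable to $\|\Lambda^mdG\|$ on a polydisc of fixed size. There $\ker dG$ is spanned by commuting holomorphic vector fields $\xi_j=\partial_{\zeta''_j}+\sum_kc_{jk}\partial_{\zeta'_k}$, and the $c_{jk}$ are uniformly bounded by Cramer's rule.

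For a small fixed $c'$, let $\iota(w',w'')$ be the image of $(c'w',0)$ under the time-one flow of $c'\sum w''_j\xi_j$. Then $\iota$ is a uniformly bi-Lipschitz embedding of $\D^n$, and $G\circ\iota=h\circ p$ with $h(w')=G(c'w',0)$. Put $g=\sigma\circ\tau\circ\iota$.

Now (i) follows from \eqref{eq:minors}. So does (ii), because $\rho\ge c\prod|z^0_i|^{\lambda_i}$ and $A_i\ge\lambda_i/\kappa$. The set $\tau\circ\iota(\D^n_{1/8})$ contains a ball of fixed radius around $z^0$ for the metric $\sum_{i\le l}|dz_i/z_i|^2+\sum_{i>l}|dz_i|^2$. Since $O(L^l)$ such balls cover $V''$, we obtain (iii).
\end{proof}

The next lemma allows us to pass from the polydisc back to $Y$.

\begin{lemma}\label{lem:poly}
Let $h\colon\D^m\to\B_1$ be a holomorphic map into a chart of $Y$, with $|\Jac h|\ge e^{-L}$ and $L\ge2$. Then $h$ is at most $L^C$-to-one on $\D^m_{1/4}$. Moreover there is a continuous $v\in\PSH(Y,\om_Y)$ with $|v|\le1$ and $\om_0\le L^Ch^*\om_v$ on $\D^m_{1/4}$.
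\end{lemma}

\begin{proof}
Let $P$ be the sum of $(w_1^D,\dots,w_m^D)$ and of the Taylor polynomial of $h$ of degree $D-1$. It is a proper self-map of $\C^m$ of topological degree $D^m$. The Taylor coefficients of $h$ are bounded by $1$. Hence $|P-h|\le CD^m2^{-D}$ on $\D^m_{1/2}$, and $|P(w)|\le3$ implies $\max|w_i|\le D^m+3$.

On $\D^m_{1/2}$ the second derivatives of $h$ are bounded and $\|dh^{-1}\|\le Ce^L$. Take $D=\lceil C_1L\rceil$ with $C_1$ large. The contraction principle gives a holomorphic map $k$ on $\D^m_{1/3}$, as close to the identity as we wish, with $P\circ k=h$. We may thus assume $\|dk-\mathrm{id}\|\le1/2$ on $\D^m_{1/4}$. Then $k$ is injective there, which proves the first claim.

The function $U(y)=4\sum_{P(w)=y}|w|^2$, where roots are counted with multiplicity, is continuous and psh. It satisfies $0\le U\le L^C$ on $\B_3$, and $U\circ P-4|w|^2$ is psh. So $h^*dd^cU\ge4k^*\om_0\ge\om_0$ on $\D^m_{1/4}$. We conclude by Lemma~\ref{lem:glue}.
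\end{proof}

\section{The modulus of continuity: proof of Theorem~\ref{thm1}}\label{sec:main}

In this section we prove the estimate of Theorem~\ref{thm1} with $\gamma=\alpha/(m\kappa)$. If $\gamma=1$ we decrease $\alpha$, so we may assume $\gamma<1$. Write $\nu=f_*\mu=\MA(\psi)$ and
$$\varpi(r)=\max\{\psi(y)-\psi(y'):d(y,y')\le r\}.$$
By \cite{DF} we can fix $0<\gamma_-<\gamma<\gamma_+<1$ such that $\psi$ is H\"older continuous with an exponent greater than $\gamma_-$. Put $W(t)=\max(t^{\gamma_-},t^{\gamma_+})$, so that $W(tt')\le W(t)W(t')$. We call $\delta>0$ \emph{regular} if
\begin{equation}\label{eq:reg}
\varpi(r)\le\varpi(\delta)\,W(r/\delta)\qquad\text{for all }r>0.
\end{equation}

\begin{proposition}\label{pro:reg}
There is $N$ such that $\varpi(\delta)\le\delta^\gamma|\log\delta|^N$ for all sufficiently small regular $\delta$.
\end{proposition}

This implies the estimate. Indeed, since $\varpi$ is bounded, it gives $\varpi(\delta)\le C\delta^\gamma(1+|\log\delta|)^N$ for every regular $\delta$. Given $\delta_0>0$, the continuous function $\varpi(r)/W(r/\delta_0)$ tends to $0$ at $0$ and at $\infty$. It attains its maximum at some $\delta$, which is regular because $W$ is submultiplicative. Therefore
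$$\varpi(\delta_0)\le\frac{\varpi(\delta)}{W(\delta/\delta_0)}\le C\delta_0^\gamma(1+|\log\delta_0|)^N\,\sup_{t>0}\frac{t^\gamma(1+|\log t|)^N}{W(t)},$$
and the supremum is finite.

\begin{proof}[Proof of Proposition~\ref{pro:reg}]
Let $\delta$ be small and regular, and put
$$M=\varpi(\delta),\qquad L=\log(1/\delta),\qquad s=M/L^2.$$
We may assume $M\ge\delta^\gamma$, so that $s\ge\delta$. No constant below depends on $\delta$.

\smallskip
\emph{Step 1: a competitor.} We construct a continuous $\psi'\in\PSH(Y,\om_Y)$ with $|\psi'-\psi|\le CM$ such that the sets $E_t=\{\psi'>\psi+t\}$ have the following properties.
\begin{itemize}
\item[(a)] If $y\in E_{M/4}$, the oscillation of $\psi$ on $B(y,C\delta)$ is at least $M/8$.
\item[(b)] $\psi'-\psi\ge3M/4$ on some ball of radius $c\delta$.
\end{itemize}

For small $0<r\le\theta$ consider
$$\hat\psi(y)=\inf_{0<t<r}\Bigl(\sup_{B(y,t)}\psi+\theta\log\frac rt\Bigr).$$
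In the $j$-th chart write $\om_Y=dd^cq_j$, and define on $\B_3$
$$\psi_j(y)=\inf_{0<t<r}\Bigl(\sup_{|\xi|\le t}(q_j+\psi)(y+\xi)+\theta\log\frac rt\Bigr)-q_j(y).$$
This function is continuous, and it is $\om_Y$-psh by Kiselman's minimum principle \cite{Ki}. Euclidean and Riemannian balls are comparable, so $|\psi_j-\hat\psi|\le C_1\theta$. Choose smooth functions $-1\le\chi_j\le0$ equal to $0$ on $\B_1$ and to $-1$ outside $\B_2$. Then $\max_j(\psi_j+3C_1\theta\chi_j)$ is a continuous $(1+C\theta)\om_Y$-psh function on $Y$. Dividing it by $1+C\theta$, we get a continuous $\om_Y$-psh function $\psi'$ with $|\psi'-\hat\psi|\le C_0\theta$. Here $C_0$ does not depend on $r$ or $\theta$.

We take $\theta=M/(8C_0)$ and $r=2e^{8C_0}\delta$. Then $|\psi'-\hat\psi|\le M/8$ and $\psi(y)\le\hat\psi(y)\le\sup_{B(y,r)}\psi$. This gives (a), and $|\psi'-\psi|\le CM$ by \eqref{eq:reg}.

For (b), choose $y_0,y_1$ with $d(y_0,y_1)\le\delta$ and $\psi(y_1)-\psi(y_0)=M$. By \eqref{eq:reg}, $\psi(y)\le\psi(y_0)+M/8$ for $y\in B(y_0,c\delta)$. For such $y$ and $t\ge2\delta$ we have $\sup_{B(y,t)}\psi\ge\psi(y)+7M/8$. For $t\le2\delta$ we have $\theta\log(r/t)\ge M$. Hence $\hat\psi(y)\ge\psi(y)+7M/8$, and (b) follows.

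\smallskip
\emph{Step 2: a Bergman metric.} Fix a chart of $Y$, write $\om_Y=dd^cq$ there, and put $u=q+\psi$. We construct $\phi_Y$ of Bergman type and $0\le Q\le L^C$ such that on $\B_1$
\begin{equation}\label{eq:berg}
|\phi_Y-Qu/s|\le L^C,\qquad dd^c\phi_Y\le e^{CL}\om_0,\qquad\tr_{\om_0}dd^c\phi_Y\ge c\,\delta^{-2}\ \text{ on }E_{M/4}.
\end{equation}

We replace $u$ by $\max(u,C(2|y|-5))$, which extends it from $\B_2$ to a psh function on $\C^m$. By \eqref{eq:reg} and $M\ge\delta^\gamma$,
\begin{equation}\label{eq:modu}
|u(y)-u(y')|\le CM\,W(|y-y'|/\delta)\qquad\text{if }|y-y'|\le1/2.
\end{equation}
In particular $u/s$ has bounded oscillation on balls of radius $\delta'=\delta L^{-2/\gamma_-}$. Let $K$ be the Bergman kernel, on the diagonal, of the space of entire functions $S$ with
$$\|S\|^2=\int_{\C^m}|S|^2e^{-u/s}(1+|y|^2)^{-m-2}\,dV<\infty.$$
We claim that
\begin{equation}\label{eq:K}
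|\log K-u/s|\le CL\qquad\text{on }\B_2.
\end{equation}
The upper bound for $K$ follows from the mean value inequality on $B(y,\delta')$. For the lower bound, let $\chi$ be a cut-off function at scale $\delta'$ around $y$. We solve $\bar\partial S'=\bar\partial\chi$ with the weight $u/s+2m\log|\cdot-y|$, using \cite[Theorem 4.4.2]{Ho}. Then $S=\chi-S'$ is entire, $S(y)=1$ and $\|S\|^2\le C\delta'^{-2}e^{-u(y)/s}$. This proves \eqref{eq:K}.

The Levi form of $\log K$ at $y$ in the direction $\xi$ equals
$$\frac{\sup\{|\partial_\xi S(y)|^2:S(y)=0,\ \|S\|\le1\}}{\sup\{|S(y)|^2:\|S\|\le1\}}.$$
By the Cauchy estimates and \eqref{eq:K}, $dd^c\log K\le e^{CL}\om_0$ on $\B_2$. A translation of length at most $\delta'$ changes $\|S\|$ by a bounded factor. So the formula also shows that the values of $\Delta\log K$ at two points at distance at most $\delta'$ are comparable.

Let $y\in\B_1\cap E_{M/4}$, and suppose that $\Delta\log K\le\delta^{-2}$ on $B(y,L\delta)$. By \eqref{eq:modu} and \eqref{eq:K}, the oscillation of $s\log K$ on this ball is at most $CML^{\gamma_+}$. The interior gradient estimate for the Poisson equation gives
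$$\delta\,|\nabla(s\log K)|\le C(ML^{\gamma_+-1}+sL)=o(M)\qquad\text{on }B(y,L\delta/2).$$
By \eqref{eq:K} and $sL=o(M)$, the oscillation of $u$ on $B(y,C\delta)$ is then $o(M)$. The same holds for $\psi$, which contradicts (a). So $\Delta\log K>\delta^{-2}$ at some point of $B(y,L\delta)$.

Choose a $\delta'$-dense subset $\mathcal N$ of $\B_{L\delta}$ of cardinality $Q\le L^C$, and put
$$\phi_Y(y)=\sum_{\xi\in\mathcal N}\log K(y+\xi).$$
The first estimate in \eqref{eq:berg} follows from \eqref{eq:modu} and \eqref{eq:K}. The other two follow from the last two paragraphs.

\smallskip
\emph{Step 3: the main inequality.} We prove that for $M/4\le t\le M/2$,
\begin{equation}\label{eq:main}
\nu(E_{t+4s})\le L^{C_2}\,\frac{\delta^{\alpha/\kappa}}{M^m}\,\nu(E_{t-s})+C\delta^{3m+1}.
\end{equation}
Apply Proposition~\ref{pro:cells} with $N=3m+1$, let $(g,h)$ be one of the pairs, and put $F=h\circ p$. Choose $\Lambda_0=CL^2$ such that $|\psi'-\psi-t|\le\Lambda_0s$. Fix a smooth function $0\le\xi\le1$ equal to $0$ on $\D^n_{1/8}$ and to $1$ outside $\D^n_{1/5}$. On $\Omega=\D^n_{1/4}$ define
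$$a=\frac{(q+\psi)\circ F}{s}+R|z|^2,\qquad b=\frac{(q+\psi'-t)\circ F}{s}+R|z|^2-\Lambda_0\xi,\qquad\phi=|z|^2+\phi_Y\circ F,$$
where $R=C\Lambda_0$ is so large that $b$ is psh. Then
$$\{b>a\}\subset\D^n_{1/5}\cap F^{-1}(E_t),\qquad\{b>a+4\}\supset\D^n_{1/8}\cap F^{-1}(E_{t+4s}).$$
On $\{b>a\}$, the last estimate in \eqref{eq:berg}, the inequality $\kappa\ge1$ and Proposition~\ref{pro:cells}(ii) give
$$\frac{(dd^c\phi)^n}{\om_0^n}\ge1+c\,\frac{\rho^2}{\delta^2}\ge c\Bigl(\frac\rho\delta\Bigr)^{2/\kappa}\ge c\,\frac{|\Jac g|^2}{\delta^{2/\kappa}}.$$
Together with \eqref{eq:berg} and Proposition~\ref{pro:cells}(i), this shows that Proposition~\ref{pro:key} applies with $\Lambda=L^C$ and $\eta=C\delta^{1/\kappa}$. On the unit ball of a chart of $X$ we have $\mu\le C(dd^c\varphi)^n$ for some $\varphi\in\cP_\alpha$. Hence
\begin{equation}\label{eq:cell}
\mu\bigl(g(\D^n_{1/8})\cap f^{-1}(E_{t+4s})\bigr)\le L^C\delta^{\alpha/\kappa}\int_{\Omega\cap F^{-1}(E_t)}(dd^ca)^n.
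\end{equation}

The function $a$ is the sum of a function of the first $m$ variables and of $R$ times the squared norm of the others. By Fubini's theorem and Lemma~\ref{lem:poly}, the last integral is at most
$$L^C\int_{\D^m_{1/4}\cap h^{-1}(E_t)}(s^{-1}h^*\om_\psi+\om_0)^m\le L^Cs^{-m}\int_{E_t}(\om_\psi+s\,\om_v)^m,$$
where $v$ is continuous, $\om_Y$-psh and $|v|\le1$. The function $(\psi+sv)/(1+s)$ is within $Cs$ of $\psi$. So Lemma~\ref{lem:comp} on $Y$ gives
\begin{equation}\label{eq:compY}
\int_{E_t}(\om_\psi+s\,\om_v)^m\le C\,\nu(E_{t-s}).
\end{equation}
Summing \eqref{eq:cell} over the pairs $(g,h)$ proves \eqref{eq:main}.

\smallskip
\emph{Step 4: conclusion.} Suppose that $M^m\ge2L^{C_2}\delta^{\alpha/\kappa}$. Iterating \eqref{eq:main} $\lfloor L^2/20\rfloor$ times from the level $M/4$, we obtain
$$\nu(E_{M/2})\le2^{-\lfloor L^2/20\rfloor}+C\delta^{3m+1}\le C\delta^{3m+1}.$$
On the other hand \eqref{eq:compY} holds for every $t$, and also with $v=0$. Taking $t=M/2+s$ and using (b), we get
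$$\nu(E_{M/2})\ge c\,s^m\delta^{2m}\ge c\,\delta^{3m}.$$
This is a contradiction for small $\delta$. Hence $M^m\le2L^{C_2}\delta^{\alpha/\kappa}$, as required.
\end{proof}

\section{Optimality: proof of Theorems~\ref{thm2} and~\ref{thm3}}\label{sec:sharp}

We start with a converse to Lemma~\ref{lem:CLN}.

\begin{lemma}\label{lem:tri}
Let $(Z,\om)$ be a compact K\"ahler manifold of dimension $d\le n$, and let $G\colon\D^n\to\B_1$ be a holomorphic map into a chart of $Z$. Let $L\ge2$ and $1\ge r_1\ge\dots\ge r_d\ge e^{-C_0L}$, and suppose that on $\D^n$
$$C_0^{-1}r_1\cdots r_k\le\|\Lambda^kdG\|\le C_0\,r_1\cdots r_k\qquad(1\le k\le d).$$
Then there are holomorphic embeddings $\iota\colon\D^n\to\D^n$ and $H\colon\D^d\to\B_1$ such that $\iota(0)=0$, $\|d\iota^{\pm1}\|\le C$, $G\circ\iota=H\circ p$, and:
\begin{itemize}
\item[(i)] the singular values of $dH$ are comparable to $r_1,\dots,r_d$, and $|\partial H/\partial w_d|\le Cr_d$;
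\item[(ii)] for each $\beta\in[0,1]$ there is a continuous $v\in\PSH(Z,\om)$ with $\|v\|_{C^\beta}\le1$ and
$$H^*\MA(v)\ge c\,L^{-d^2}(r_1\cdots r_d)^\beta\,\om_0^d.$$
\end{itemize}
The constants depend only on $C_0$, $n$ and the chart.
\end{lemma}

\begin{proof}
The singular values of $dG$ are comparable to the $r_k$. Choose the components of $G$ one after the other, each time maximizing $|dG_1\wedge\dots\wedge dG_k|(0)$. After this reordering, $|dG_1\wedge\dots\wedge dG_k|(0)\asymp r_1\cdots r_k$ for all $k$.

We construct by induction uniformly bi-Lipschitz coordinates $w$, centered at $0$ and defined on a polydisc of fixed size, in which
\begin{equation}\label{eq:tri}
G_k=a_k(w_1,\dots,w_{k-1})+r_kw_k\qquad(1\le k\le d).
\end{equation}
Suppose that \eqref{eq:tri} holds for the indices less than $k$, in coordinates $(w_1,\dots,w_{k-1},\zeta)$. Then
$$dG_1\wedge\dots\wedge dG_k=r_1\cdots r_{k-1}\,dw_1\wedge\dots\wedge dw_{k-1}\wedge d_\zeta G_k.$$
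So $|d_\zeta G_k|\le Cr_k$ everywhere and $|d_\zeta G_k(0)|\ge cr_k$. Put $a_k=G_k|_{\zeta=0}$ and $w_k=(G_k-a_k)/r_k$. This function is bounded, and $|d_\zeta w_k(0)|\ge c$. By the Cauchy estimates and the inverse function theorem, it can replace one of the $\zeta_i$ on a smaller polydisc of fixed size.

In the end the coordinates $w$ are defined on some $\D^n_{5c_1}$. We obtain $\iota$ and $H$ by restricting to $\D^n_{c_1}$ and rescaling, and (i) follows.

We prove (ii) in the coordinates $w$ before rescaling. Let $P_k\subset\C^d$ be the set of $x$ such that $(x_1,\dots,x_k)\in(G_1,\dots,G_k)(\D^k_{5c_1})$, and let $P_0=\C^d$. Formula \eqref{eq:tri} defines $w_k$ as a holomorphic function of $x\in P_{k-1}$. By Cramer's rule, $\partial a_k/\partial x_j$ is the quotient of a minor of size $k-1$ of $dG$ by $r_1\cdots r_{k-1}$, so it is bounded. Thus $|w_k|+|dw_k|\le C/r_k$ on $P_{k-1}\cap\B_3$.

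Put $\ell_k=\log(1+|w_k|^2/c_1^2)$, and choose $\Lambda=CL\ge3$ bounding all the $\ell_k$ on these sets. On $\B_3$ define $U_1=\ell_1$ and
$$U_k=\begin{cases}\max\bigl(\ell_k,\Lambda(U_{k-1}-1)\bigr)&\text{on }\{U_{k-1}<3\},\\ \Lambda(U_{k-1}-1)&\text{on }\{U_{k-1}>2\}.\end{cases}$$
Since $\ell_k<3$ implies $|w_k|<5c_1$, induction gives $\{U_k<3\}\subset P_k$. So $U_k$ is well defined and psh. It satisfies $0\le U_k\le CL^k$, and its Lipschitz constant is at most $CL^k/r_k$. Where all $|w_j|<c_1$ we have $\ell_j<1$, hence $U_k=\ell_k$.

The function $U=\sum r_k^\beta U_k$ therefore has $\|U\|_{C^\beta}\le CL^d$. In the coordinates $w$ it satisfies $(dd^cU)^d\ge c(r_1\cdots r_d)^\beta\om_0^d$ on $\D^d_{c_1}$. We conclude by Lemma~\ref{lem:glue}.
\end{proof}

Fix a test germ $\sigma$ with $\lambda>0$. We move the origin to a general point of $\{z_1=0\}$ and shrink the domain. Then the ideals of minors defining $o_k(\sigma)$ and $o_k(F)$ are generated by powers of $z_1$, and both maps take values in unit balls of charts. Fix a small $R>0$. For $t\ll R$ put $L=\log(1/t)$ and
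$$T_t=\{|z_1|=t,\ |z_2|=\dots=|z_n|=R/2\}.$$
The constants below may depend on $R$, but not on $t$.

\begin{lemma}\label{lem:box}
There are embeddings $H_i\colon\D^m\to F(\D^n_R)$, whose number is bounded independently of $t$, such that the sets $H_i(\D^m_{1/4})$ cover $F(T_t)$ and:
\begin{itemize}
\item[(i)] the singular values of $dH_i$ are comparable to the numbers $t^{o_k(F)-o_{k-1}(F)}$, and $|\partial H_i/\partial w_m|\le Ct^\lambda$;
\item[(ii)] there is $\varphi_t\in\PSH(X,\om_X)$ with $\|\varphi_t\|_{C^\alpha}\le1$ and $H_i^*f_*\MA(\varphi_t)\ge cL^{-n^2}t^{\alpha A}\om_0^m$ for all $i$;
\item[(iii)] there is a continuous $v\in\PSH(Y,\om_Y)$ with $|v|\le1$ and $H_1^*\MA(v)\ge cL^{-m^2}\om_0^m$.
\end{itemize}
\end{lemma}

\begin{proof}
For $z^0\in T_t$ put $\tau(\zeta)=(z_1^0e^{\zeta_1},z_2^0+R\zeta_2/2,\dots,z_n^0+R\zeta_n/2)$. We apply Lemma~\ref{lem:tri} to $\sigma\circ\tau$, with $r_k=t^{o_k(\sigma)-o_{k-1}(\sigma)}$ and $\beta=\alpha$. It gives $\varphi$ with $\|\varphi\|_{C^\alpha}\le1$ such that
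$$(\sigma\circ\tau)^*\MA(\varphi)\ge cL^{-n^2}t^{\alpha A}\om_0^n$$
on a polydisc of fixed size on which $\sigma\circ\tau$ is injective.

We apply the same lemma to $F\circ\tau$ on this polydisc, with $\beta=0$. It gives $H$ and $v$ satisfying (i) and (iii). By Fubini's theorem, (ii) holds for $H$ and $\varphi$. The set $H(\D^m_{1/4})$ contains $F\circ\tau(\D^n_c)$, so a bounded number of points $z^0$ suffice to cover $F(T_t)$. We let $\varphi_t$ be the average of the corresponding functions $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Note that $B>0$ implies $\lambda>0$. Put $t_j=\exp(-2^j)$ and $\varphi=\sum_{j\ge j_0}2^{-j}\varphi_{t_j}$, with $j_0$ large. Then $\varphi$ is $\om_X$-psh and $\alpha$-H\"older. Write $f_*\MA(\varphi)=\MA(\psi)$. For $t=t_j$ we have $\om_\varphi\ge L^{-1}\om_{\varphi_t}$, so $H_1^*\MA(\psi)$ has mass at least $L^{-C}t^{\alpha A}$ on $\D^m_{1/2}$.

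If $\psi$ is $\gamma'$-H\"older, then Lemma~\ref{lem:CLN}, applied with $g=H_1$ and $\Theta=C\om_0$, bounds this mass by $Ct^{\gamma'B}$. Letting $j\to\infty$ gives $\gamma'B\le\alpha A$.
\end{proof}

For Theorem~\ref{thm2} we use envelopes. If $\Phi$ is continuous on $Y$, let $P(\Phi)$ be the largest $\om_Y$-psh function below $\Phi$. It is continuous, and its Monge-Amp\`ere measure is carried by $\{P(\Phi)=\Phi\}$.

We also use Demailly's inequality: if $u\le u'$ are bounded psh functions, then $(dd^cu)^m\le(dd^cu')^m$ on $\{u=u'\}$. Adding a multiple of $|w|^2$ to both functions yields the following consequence. If a bounded psh function $u$ lies below a smooth function $\Phi$, then
\begin{equation}\label{eq:contact}
(dd^cu)^m\le C\|\Phi\|_{C^2}^m\,\om_0^m\qquad\text{on }\{u=\Phi\}.
\end{equation}

\begin{proposition}\label{pro:sharp}
Suppose that $\gamma_0=\alpha A/(m\lambda)<1$. There is $\mu\in\cM_\alpha(X)$ such that the potential of $f_*\mu$ is not H\"older continuous with any exponent greater than $\gamma_0$.
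\end{proposition}

\begin{proof}
Near $y_0=F(0)$ write $\om_Y=dd^cq$ with $q\asymp d(\cdot,y_0)^2$. We call a continuous $\psi\in\PSH(Y,\om_Y)$ \emph{flat} if $(q+\psi)\circ F$ is constant near $0\in\C^n$.

\smallskip
\emph{Step 1: there is a flat $\psi_0$ with $\MA(\psi_0)\le Cf_*\om_X^n$.} Let $\chi$ be a smooth convex nondecreasing function which is constant near $0$ and equals the identity outside a small neighborhood of $0$ in $[0,\infty)$. Then $\underline\psi=\chi(q)-q$, extended by zero, is smooth and $\om_Y$-psh. Moreover $(q+\underline\psi)\circ F$ is constant on some $\overline\D^n_R$.

Let $T$ be the distinguished boundary of this polydisc. Along $T$, the map $\sigma$ is a local biholomorphism and $F$ is a submersion. So $f_*\om_X^n\ge c\,\om_Y^m$ on a neighborhood $U$ of $F(T)$. Take a smooth $\xi\ge0$ which vanishes near $F(T)$ and equals $1$ outside $U$, and put $\psi_0=P(\underline\psi+C'\xi)$.

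We have $\psi_0\ge\underline\psi$, with equality near $F(T)$. By the maximum principle on $\overline\D^n_R$, the function $\psi_0$ is flat. The equality near $F(T)$ also bounds $\psi_0$ from above independently of $C'$. For large $C'$ the contact set is therefore contained in $U$, and \eqref{eq:contact} gives the claim.

\smallskip
\emph{Step 2: a perturbation.} Let $\psi$ be flat, let $\gamma_0<\gamma'\le1$ and let $\eta>0$. We find a flat $\tilde\psi$ and $\varphi\in\PSH(X,\om_X)$ with $\|\varphi\|_{C^\alpha}\le1$ such that
\begin{equation}\label{eq:step}
|\tilde\psi-\psi|\le\eta,\qquad\MA(\tilde\psi)\le\MA(\psi)+\eta f_*\MA(\varphi),\qquad[\tilde\psi]_{C^{\gamma'}}>1/\eta.
\end{equation}
Choose $R$ such that $q+\psi$ equals a constant $k_0$ on $F(\D^n_R)$, and apply Lemma~\ref{lem:box} with $t$ small. Fix a smooth $0\le\xi\le1$ with compact support in $\D^m_{1/2}$ and equal to $1$ on $\D^m_{1/4}$. Let $\xi_i=\xi\circ H_i^{-1}$, extended by zero, and put
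$$\varepsilon^m=t^{\alpha A}L^{-n^2-1},\qquad\tilde\psi=P\bigl(\psi-\varepsilon\max_i\xi_i\bigr),\qquad\varphi=\varphi_t.$$
Then $\psi-\varepsilon\le\tilde\psi\le\psi$, and $\tilde\psi=\psi-\varepsilon$ on the sets $H_i(\D^m_{1/4})$, which cover $F(T_t)$. By the maximum principle, $(q+\tilde\psi)\circ F=k_0-\varepsilon$ on the polydisc with distinguished boundary $T_t$. So $\tilde\psi$ is flat.

The measure $\MA(\tilde\psi)$ is carried by the union of $\{\tilde\psi=\psi\}$ and of the sets $\{\tilde\psi=\psi-\varepsilon\xi_i\}\cap\supp\xi_i$. On the first set it is at most $\MA(\psi)$. For the others, consider the psh functions
$$u_i=(q+\tilde\psi)\circ H_i-k_0,\qquad-\varepsilon\le u_i\le-\varepsilon\xi.$$
By \eqref{eq:contact}, $(dd^cu_i)^m\le C\varepsilon^m\om_0^m$ on $\{u_i=-\varepsilon\xi\}$. Lemma~\ref{lem:box}(ii) now gives
$$\MA(\tilde\psi)\le\MA(\psi)+CL^{-1}f_*\MA(\varphi).$$
The first two conditions in \eqref{eq:step} thus hold for small $t$.

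Let $v$ be given by Lemma~\ref{lem:box}(iii). We apply Lemma~\ref{lem:comp} with $a=\tilde\psi$, $b=\psi$, $u=(1-\varepsilon)\tilde\psi+\varepsilon v$ and $s=\varepsilon/2$. It gives
$$\int_{\{\tilde\psi<\psi\}}\MA(\tilde\psi)\ge c\,\varepsilon^m\int_{H_1(\D^m_{1/4})}\MA(v)\ge c\,\varepsilon^mL^{-m^2}.$$
This mass lies in the supports of the $\xi_i$. So for some $i$, the measure $(dd^cu_i)^m$ has mass at least $c\,\varepsilon^mL^{-m^2}$ on $\D^m_{1/2}$.

The function $u'(w)=u_i(w_1,\dots,w_{m-1},0)$ is psh and $(dd^cu')^m=0$. Both $u_i$ and $u'$ are bounded by $\varepsilon$. For a fixed cut-off function $\chi$ equal to $1$ on $\D^m_{1/2}$, integration by parts and the Chern-Levine-Nirenberg inequality give
$$c\,\varepsilon^mL^{-m^2}\le\int\chi\,\bigl((dd^cu_i)^m-(dd^cu')^m\bigr)\le C\varepsilon^{m-1}\sup|u_i-u'|.$$
By Lemma~\ref{lem:box}(i), there are two points at distance at most $Ct^\lambda$ at which the values of $q+\tilde\psi$ differ by at least $c\,\varepsilon L^{-m^2}$. Hence
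$$[\tilde\psi]_{C^{\gamma'}}\ge L^{-C}t^{\lambda(\gamma_0-\gamma')}-C,$$
which tends to infinity as $t\to0$. This proves \eqref{eq:step}.

\smallskip
\emph{Step 3: iteration.} Starting from $\psi_0$, we apply Step 2 repeatedly, with exponents $\gamma_j$ decreasing to $\gamma_0$ and with $\eta_j\le2^{-n(j+1)}$. We obtain functions $\psi_j,\varphi_j$ and points $y_j,y_j'$ such that
$$|\psi_j(y_j)-\psi_j(y_j')|>j\,d(y_j,y_j')^{\gamma_j}.$$
We choose the later $\eta_i$ so small that $2\sum_{i>j}\eta_i\le d(y_j,y_j')^{\gamma_j}$. The $\psi_j$ then converge uniformly to an $\om_Y$-psh function $\psi$ with $[\psi]_{C^{\gamma_j}}\ge j-1$. So $\psi$ is not H\"older continuous with any exponent greater than $\gamma_0$.

The function $\varphi=\sum_{j\ge1}2^{-j-1}\varphi_j$ is $\alpha$-H\"older and $\om_X$-psh, and
$$\MA(\varphi)\ge2^{-n}\om_X^n+\sum_j\eta_j\MA(\varphi_j).$$
By Step 1 and \eqref{eq:step}, $\MA(\psi)\le Cf_*\MA(\varphi)$. Write $\MA(\psi)=k\,f_*\MA(\varphi)$ with $k$ a bounded Borel function. Then $\mu=(k\circ f)\MA(\varphi)$ belongs to $\cM_\alpha(X)$, and $f_*\mu=\MA(\psi)$.
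\end{proof}

\begin{proof}[End of the proof of Theorems~\ref{thm1} and~\ref{thm2}]
If a test germ had $\lambda/A>\kappa$, then Proposition~\ref{pro:sharp} would contradict the estimate of Section~\ref{sec:main}. Hence $\kappa(f)=\kappa$ for every monomial atlas. In particular $\kappa(f)$ is attained, rational and at least $1$, and the proof of Theorem~\ref{thm1} is complete.

Theorem~\ref{thm2} is vacuous if $\alpha=m\kappa(f)$. Otherwise it follows from Proposition~\ref{pro:sharp}, applied to a germ computing $\kappa(f)$.
\end{proof}

\section{Computing the ramification index: proof of Corollary~\ref{cor}}

We have just seen that any monomial atlas computes $\kappa(f)$.

In case (i), write $y_i=\prod_jx_j^{a_{ij}}$. The coordinates $x$ form a monomial chart with $l=n$, and the matrix of $dF$ in the logarithmic frame is $\mathrm{diag}(y_i)\cdot(a_{ij})$. The divisor $\{x_j=0\}$ therefore has
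$$A=1,\qquad B=\sum_ia_{ij},\qquad\lambda=\max_ia_{ij}.$$
For the exceptional divisor of the blow-up of a point this gives $\lambda=1$ and $B=m$.

In case (ii), take a log resolution of the union of the singular fibers. On it $f$ is locally a monomial, and we obtain a monomial atlas. For a component of the total transform of a fiber, $A$ is the log discrepancy and $\lambda=B$ is the multiplicity. The least value of $A/\lambda$ over a fiber is its log canonical threshold.

In case (iii), the affine charts of a toric resolution of $f$ form a monomial atlas. Write $\mathbf a=(a_{ij})$. The computation of case (i) shows that the toric divisor with primitive vector $\xi\in\Z^n$ has
$$A=\|\xi\|_1,\qquad B=\|\mathbf a\xi\|_1,\qquad\lambda=\|\mathbf a\xi\|_\infty.$$
The largest value of $\lambda/A$ is $\max|a_{ij}|$, and it is attained at a basis vector.

In each of the cases listed in the last assertion, some germ computing $\kappa(f)$ has $B=m\lambda$. That assertion thus follows from Theorem~\ref{thm3}. \qed

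\begin{remark}
Let $f\colon(\bP^1)^2\dashrightarrow\bP^1$ be the map $x_1x_2$, so that $m=\kappa(f)=1$, and let $\alpha<1$. Lemma~\ref{lem:glue} gives an $\alpha$-H\"older $\varphi$ with $\om_\varphi\ge c\,dd^c(|x_1|^\alpha+|x_2|^\alpha)$ near the origin. Then $f_*\MA(\varphi)$ has mass at least $cr^\alpha\log(1/r)$ on the disc $\{|y|<r\}$. An $\alpha$-H\"older potential would force this mass to be $O(r^\alpha)$. So one cannot take $N=0$ in Theorem~\ref{thm1}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BB} A. Belotto da Silva and E. Bierstone, \emph{Monomialization of a quasianalytic morphism}, Ann. Sci. \'Ec. Norm. Sup\'er. 56 (2023); arXiv:1907.09502.

\bibitem{BN} G. Binyamini and D. Novikov, \emph{Complex cellular structures}, Ann. of Math. 190 (2019).

\bibitem{Cu} S. D. Cutkosky, \emph{Local monomialization of analytic maps}, Adv. Math. 307 (2017).

\bibitem{De} J.-P. Demailly, \emph{Regularization of closed positive currents and intersection theory}, J. Algebraic Geom. 1 (1992).

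\bibitem{DDGHKZ} J.-P. Demailly, S. Dinew, V. Guedj, H. H. Pham, S. Ko{\l}odziej and A. Zeriahi, \emph{H\"older continuous solutions to Monge-Amp\`ere equations}, J. Eur. Math. Soc. 16 (2014).

\bibitem{DF} E. Di Nezza and C. Favre, \emph{Regularity of push-forward of Monge-Amp\`ere measures}, Ann. Inst. Fourier 68 (2018); arXiv:1712.09884.

\bibitem{DN} T.-C. Dinh and V.-A. Nguyen, \emph{Characterization of Monge-Amp\`ere measures with H\"older continuous potentials}, J. Funct. Anal. 266 (2014).

\bibitem{DNS} T.-C. Dinh, V.-A. Nguyen and N. Sibony, \emph{Exponential estimates for plurisubharmonic functions and stochastic dynamics}, J. Differential Geom. 84 (2010).

\bibitem{DP} T. D. Do and H. H. Pham, \emph{H\"older regularity for complex Monge-Amp\`ere equations with singularities}, arXiv:2612.44222.

\bibitem{GHS} I. Glazer, Y. I. Hendel and S. Sodin, \emph{Integrability of pushforward measures by analytic maps}, arXiv:2202.12446.

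\bibitem{GZ} V. Guedj and A. Zeriahi, \emph{Degenerate complex Monge-Amp\`ere equations}, EMS Tracts in Mathematics 26, 2017.

\bibitem{Ho} L. H\"ormander, \emph{An introduction to complex analysis in several variables}, third edition, North-Holland, 1990.

\bibitem{Ki} C. O. Kiselman, \emph{The partial Legendre transformation for plurisubharmonic functions}, Invent. Math. 49 (1978).

\bibitem{Ko} S. Ko{\l}odziej, \emph{The complex Monge-Amp\`ere equation}, Acta Math. 180 (1998).

\bibitem{Lp} \emph{H\"older estimates for complex Monge-Amp\`ere equations with $L^p$ densities on K\"ahler manifolds}, preprint, arXiv:2612.17031.

\end{thebibliography}

\end{document}
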